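\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\bb}{\mathbb}
\newcommand{\ms}{\mathscr}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{NP-completeness of placing the unmixed cells in triangulations of the product of a tetrahedron and simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A fine mixed subdivision of the dilated simplex $n\Delta^{d-1}$ has exactly $n$ cells which are unit simplices. Ardila and Billey described the possible positions of these cells in a triangle by a Hall-type condition, and conjectured that it works in all dimensions. We prove that for tetrahedra, and in each higher dimension, it is NP-complete to decide whether given positions can occur, even when they satisfy this condition.
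\end{abstract}

\section{Introduction}

Triangulations of a product of two simplices turn up in toric algebra, tropical geometry, and the study of flag varieties; a general reference is \cite[Section 6.2]{DRS}. By the Cayley trick, the triangulations of $\Delta^{d-1} \times \Delta^{n-1}$ correspond to the fine mixed subdivisions of $n\Delta^{d-1}$ \cite{San05}. Exactly $n$ cells of such a subdivision are unit simplices, and these \emph{unmixed cells} guide much of the theory. For example, Liu \cite{Liu20} proved that the triangulations of $\Delta^3 \times \Delta^{n-1}$ are flip-connected by driving the unmixed cells first into a facet and then into an edge of $n\Delta^3$. (Flip-connectivity fails for $\Delta^4$ \cite{Liu18}.)

A basic question is where else the unmixed cells can go. Ardila and Billey \cite{AB} showed that they are always \emph{spread out}: a subsimplex of size $k$ contains at most $k$ of them. They also showed that the spread out sets are the bases of the matroid of lines of $d$ generic flags in $\bb C^n$. Their \emph{spread out simplices conjecture} says that every spread out set occurs, and they proved it for $d = 3$, where the subdivisions are lozenge tilings. Ardila and Ceballos \cite{AC} proved it for $n = 3$. They also proposed a weak version, with subdivisions replaced by acyclic systems of permutations, and reported an example of Yoo showing that regular subdivisions do not suffice. Santos \cite{San13} showed that not all acyclic systems come from subdivisions, and gave conditions which a minimal counterexample to the conjecture must satisfy. The conjecture is restated in the recent paper \cite{Oh}.

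We determine the complexity of the question for every $d$. For $d \le 3$ it can be decided in polynomial time by the theorem of Ardila and Billey. We prove that for each $d \ge 4$ it is NP-complete, even for spread out sets, and that the same is true for acyclic systems. In particular both conjectures are false, but the point of the theorem is that they cannot be repaired. Unless $\mathrm{NP} = \mathrm{coNP}$, no family of efficiently checkable obstructions describes the possible positions. Unconditionally, obstructions involving a bounded number of cells do not suffice. In the setting of \cite{Liu20}, although any triangulation can be reached by flips, it is NP-complete to decide whether flips can bring the unmixed cells to given places.

The reduction has two ingredients:
\begin{enumerate}
\item A set of unmixed cells whose subdivisions encode the orientations of a weighted graph, in such a way that the load on a vertex can be read from the permutation along an edge of the tetrahedron.
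\item A way to impose an inequality on such a permutation by adding fourteen more cells.
\end{enumerate}
The second is the main idea. Eight of the new cells form a ring which passes a binary choice around the four facets of the tetrahedron. If the inequality fails, the choice comes back reversed. If it holds, we have to produce a subdivision, and we do this using tropical hyperplanes whose coordinates lie in a nonabelian ordered group.

Section 2 translates the problem into a question about total orders. Section 3 constructs triangulations from ordered groups. Section 4 builds the ring and uses it to impose inequalities. Section 5 contains the reduction and its consequences.

\section{The product of two simplices}

\subsection{Triangulations and unmixed cells}

Let $\Delta^{d-1} = \{e_1, \dotsc, e_d\}$ be the standard basis of $\bb R^d$. We call $1, \dotsc, d$ \emph{colors}. For $v \in \bb Z^d$, we write $v(a)$ for the entry in color $a$ and $\abs v$ for the sum of the entries. Minima and inequalities of vectors are taken entrywise.

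Let $\Delta^{n-1} = \{f_k : k \in K\}$, where $\abs K = n$. We view $e_a \times f_k$ as an edge of the complete bipartite graph on $\Delta^{d-1} \cup \Delta^{n-1}$. Simplices of $\Delta^{d-1} \times \Delta^{n-1}$ are then forests, and circuits are cycles. The two \emph{halves} of a cycle are its two perfect matchings. We use the following standard criterion.

\begin{prop}[{\cite[Section 7]{AB}}] \label{criterion}
A nonempty set of spanning trees is the set of maximal simplices of a triangulation if and only if the following hold.
\begin{enumerate}
\item No two of the trees contain opposite halves of a cycle.
\item If deleting an edge from one of the trees leaves two components which both have an edge, then the resulting forest lies in a second tree of the set.
\end{enumerate}
\end{prop}

Every triangulation has $\binom{n+d-2}{d-1}$ maximal simplices. The \emph{cell} of a maximal simplex $\tau$ is $\sum_k \conv\{e_a : e_a \times f_k \in \tau\}$, and these cells subdivide $n\Delta^{d-1}$. For each $j \in K$ exactly one maximal simplex contains $\Delta^{d-1} \times \{f_j\}$. Its cell is the \emph{unmixed cell} $v_j + \conv(\Delta^{d-1})$, and we call $v_j$ the \emph{position} of $j$.

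\begin{defn}
A \emph{placement} of size $n$ is a family $V = (v_k)_{k \in K}$ of $n$ vectors in $\bb Z_{\ge 0}^d$ with $\abs{v_k} = n-1$. It is \emph{realizable} if it is the family of positions of a triangulation. It is \emph{spread out} if
\begin{equation} \label{spread}
\phi(J) := \abs J + \Bigl\lvert \min_{k \in J} v_k \Bigr\rvert \le n \quad \text{for all nonempty } J \subseteq K.
\end{equation}
\end{defn}

We will use the same letter for a placement and its index set. Realizable placements are spread out \cite[Proposition 8.2]{AB}.

\subsection{Order systems}

\begin{defn}
An \emph{order system} on $K$ consists of a total order $<_{ab}$ on $K$ for each ordered pair of distinct colors, such that for all distinct $j, k \in K$ the relation $\{(a,b) : j <_{ab} k\}$ is a total order on the colors.
\end{defn}

In particular $<_{ba}$ is the reverse of $<_{ab}$. These are the acyclic systems of permutations of \cite{AC}. An order system can be restricted to any set of elements and any set of colors.

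For $j \neq k$, there is a unique color $a$ with $j <_{ab} k$ for all $b \neq a$. We say that $j$ \emph{sees $k$ in color $a$}. The \emph{count} of $j$ on a set $J \not\ni j$ is the vector whose entry in color $a$ is the number of elements of $J$ which $j$ sees in color $a$. The \emph{position} of $j$ is its count on $K \setminus \{j\}$. An order system \emph{for} a placement $V$ is one whose positions are $V$.

A triangulation $\ms T$ gives an order system by declaring that $j <_{ab} k$ if $\{e_b \times f_j, e_a \times f_k\} \in \ms T$. These are the restriction orders of \cite[Section 4.1]{Liu20}. Both requirements of the definition hold because a triangulation of a prism over a simplex amounts to a total order on the vertices of that simplex. If the simplex containing $\Delta^{d-1} \times \{f_j\}$ contains $e_a \times f_k$, then $j$ sees $k$ in color $a$. Hence the two meanings of position agree, as observed in \cite{AC}, and every realizable placement has an order system.

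The following is immediate from the definition. We will use it constantly, often without comment.

\begin{prop}[Transitivity]
If $j$ sees $k$ in color $a$ and $k$ sees $l$ in color $a$, then $l \neq j$ and $j$ sees $l$ in color $a$.
\end{prop}

\subsection{Blocks}

Let $V$ be a placement of size $n$. A \emph{block} of $V$ with \emph{base} $b \in \bb Z_{\ge 0}^d$ is a nonempty subset $B$ such that $\abs b = n - \abs B$ and $v_k \ge b$ for all $k \in B$. The vectors $v_k - b$, $k \in B$, form the \emph{inner placement} of $B$.

\begin{prop} \label{block}
Consider an order system for $V$ and a block $B$ with base $b$.
\begin{enumerate} \renewcommand{\labelenumi}{(\alph{enumi})}
\item Every element of $B$ has count $b$ on $V \setminus B$. Hence the restriction to $B$ is an order system for the inner placement.
\item All elements of $B$ see a given $l \notin B$ in the same color. We say that $B$ sees $l$ in this color.
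\item If $B'$ is a block with base $b'$ which is disjoint from $B$, and $B$ sees an element of $B'$ in color $a$, then $b(a) > b'(a)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k \in B$ and fix a color $a$. By transitivity, $k$ either equals or sees in color $a$ some $k' \in B$ which sees no element of $B$ in color $a$. Thus $k'$, and hence $k$, sees at least $b(a)$ elements of $V \setminus B$ in color $a$. Summing over $a$ gives (a).

Let $k, k' \in B$. For each $l \notin B$ which $k$ sees in color $a$ and $k'$ sees in color $a' \neq a$, draw an arc $a \to a'$. Then $k <_{aa'} l <_{aa'} k'$, so the arcs form no directed cycle. By (a), every color has equal indegree and outdegree. So there are no arcs, which proves (b).

In (c), the block $B$ sees in color $a$ the given element of $B'$ and also the $b'(a)$ elements which $B'$ sees in color $a$. None of these is in $B$, since no element sees itself.
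\end{proof}

\begin{prop} \label{unions}
Suppose $V$ is partitioned into blocks whose inner placements are spread out. If \eqref{spread} holds for all unions of these blocks, then $V$ is spread out.
\end{prop}

\begin{proof}
If $J$ meets a block $B$, then $\phi(J \cup B) + \phi(J \cap B) \ge \phi(J) + \phi(B)$ and $\phi(J \cap B) \le n = \phi(B)$. So replacing $J$ by $J \cup B$ does not decrease $\phi$.
\end{proof}

Note that a block with a spread out inner placement has the minimum of its positions as its base.

A \emph{pair} is a block $X = \{X_a, X_b\}$ with inner placement $e_a, e_b$, where $a \neq b$. Here $X_a$ sees $X_b$ in color $a$ and $X_b$ sees $X_a$ in color $b$. This gives the \emph{pair rule}: an element which sees $X_a$ in color $a$ also sees $X_b$ in color $a$, and symmetrically. So an element outside $X$ which sees exactly one member of $X$ in color $a$ sees $X_b$ in that color.

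\section{Triangulations from ordered groups}

An \emph{ordered group} is a nontrivial group $\Gamma$, written multiplicatively, with a total order that is invariant under multiplication on both sides. A \emph{point} is an element of $\Gamma^d$. For points $x$ and $y$, write
\[
x <_{ab} y \quad \text{if} \quad x_a y_a^{-1} > x_b y_b^{-1}, \quad \text{or equivalently} \quad x_b^{-1} x_a > y_b^{-1} y_a.
\]
Thus $x$ sees $y$ in color $a$ if $x_a y_a^{-1}$ is the unique largest of the $d$ quotients. For $\Gamma = \bb R$, this means that $a$ is the color of the unique largest entry of $x - y$.

A family of points $(x_k)_{k \in K}$ is \emph{generic} if
\begin{equation} \label{gain}
\bigl(x_{k_r,a_1}^{-1} x_{k_r,a_r}\bigr) \dotsm \bigl(x_{k_2,a_3}^{-1} x_{k_2,a_2}\bigr) \bigl(x_{k_1,a_2}^{-1} x_{k_1,a_1}\bigr) \neq 1
\end{equation}
for every cycle $e_{a_1}, f_{k_1}, e_{a_2}, f_{k_2}, \dotsc, e_{a_r}, f_{k_r}$. For a generic family the relations $<_{ab}$ form an order system. If it is an order system for $V$, we call the family a \emph{model} of $V$.

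We order $\Gamma \times \bb R$ lexicographically, so that the factor $\bb R$ consists of central infinitesimals. Appending generic real numbers to all coordinates makes any family generic and preserves all strict inequalities. So to give a model, it is enough to give a family in which each point sees each other point in some color, with the correct counts.

For $\Gamma = \bb R$, the next statement is the description of regular triangulations by tropical hyperplanes due to Develin and Sturmfels \cite{DS}. The products in \eqref{gain} are the gains of cycles in the sense of Zaslavsky \cite{Zas}.

\begin{prop} \label{model}
A placement which has a model is realizable.
\end{prop}

\begin{proof}
Let $(x_k)$ be a model. For a point $y$, let $\sigma(y)$ be the set of all $e_a \times f_k$ such that $a$ maximizes $y_a x_{k,a}^{-1}$ for the given $k$. Suppose that $\sigma(y)$ contains the edges $e_{a_i} \times f_{k_i}$ of a cycle and $\sigma(y')$ contains the edges $e_{a_{i+1}} \times f_{k_i}$, with indices taken modulo $r$. Then
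\[
y_{a_{i+1}}^{-1} y_{a_i} \ge x_{k_i,a_{i+1}}^{-1} x_{k_i,a_i} \ge (y'_{a_{i+1}})^{-1} y'_{a_i}.
\]
Multiply these for $i = r, \dotsc, 1$. Both outer products are $1$, contradicting \eqref{gain}. Taking $y = y'$, we see in particular that each $\sigma(y)$ is a forest.

Consider those $\sigma(y)$ which are spanning trees. They include every $\sigma(x_j)$, and we have checked the first condition of Proposition~\ref{criterion}. For the second, delete an edge $e_a \times f_k$ from a tree $\sigma(y)$ as in that condition. Let $I$ be the set of colors in the component of $f_k$, and let $K' \neq \emptyset$ index the vertices $f_l$ of the other component. Put
\[
g = \min_{l \in K',\, b \in I} \Bigl( \max_c y_c x_{l,c}^{-1} \Bigr) \bigl( y_b x_{l,b}^{-1} \bigr)^{-1} > 1.
\]
Define $y'$ by $y'_b = g y_b$ for $b \in I$ and $y'_b = y_b$ otherwise. Then $\sigma(y')$ contains both components and a new edge between them, so it is the required second tree.

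We therefore have a triangulation. Its unmixed cells come from the trees $\sigma(x_j)$, so it has the correct positions.
\end{proof}

\begin{prop} \label{region}
Let $(x_k)$ be a generic family of $n$ points over $\Gamma$, and let $c \in \bb Z_{\ge 0}^d$ with $\abs c = n$. Then there is a point $y$ over $\Gamma \times \bb R$ which is comparable to every $x_k$ in every $<_{ab}$ and has count $c$ on the family.
\end{prop}

\begin{proof}
The lattice point $c$ lies in the cell of some tree $\sigma(y)$. A flow on a tree with integral demands is integral. So there are edges $e_{a(k)} \times f_k \in \sigma(y)$, one for each $k$, with $\sum_k e_{a(k)} = c$. Since $\sigma(y)$ has no cycles, we can choose distinct reals $\eta_a$ such that $\eta_{a(k)} > \eta_b$ for every other edge $e_b \times f_k \in \sigma(y)$. Append $\eta_a$ to $y_a$.
\end{proof}

\begin{prop} \label{addcolor}
Let $V'$ be obtained from a placement $V$ by adding a color in which all entries are $0$. If $V$ has a model, then so does $V'$. If $V'$ has an order system, then so does $V$.
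\end{prop}

\begin{proof}
Given a model of $V$, pass to $\Gamma \times \bb R$ and put $x_{k,d+1} = (x_{k,1}, -v_k(1))$. If $j$ sees $k$ in color $1$, then $v_j(1) > v_k(1)$ by transitivity. It follows that the new color never gives the largest quotient. For the second statement, restrict to the old colors.
\end{proof}

\section{Tools}

From now on $d = 4$.

\subsection{Insertion}

Let $V$ and $Z$ be placements of sizes $n$ and $r$. Let $t$ be a color and let $c \in \bb Z_{\ge 0}^4$ satisfy $\abs c = n$ and $c(t) = 0$. The result of \emph{inserting $Z$ at $c$ in direction $t$} is the placement
\[
\{v + re_t : v \in V\} \cup \{c + z : z \in Z\}.
\]
For $r = 1$ this operation appears in \cite[Section 3.3]{San13}. Both $V$ and $Z$ become blocks. By Proposition~\ref{unions}, the result is spread out if $V$ and $Z$ are. In any order system for it, $V$ sees all of $Z$ in color $t$, and $Z$ has count $c$ on $V$.

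\subsection{The ring}

Let $p, q \ge 0$, and let $U$ be a placement of size $4+p+q$. The \emph{$(p,q)$-ring around $U$} is the placement of size $12+p+q$ made of the five blocks below. The first four are pairs, and the last has inner placement $U$.
\[
\begin{array}{l|l|ccccc}
\text{block} & \text{base} & A & B & C & D & U \\ \hline
A = \{A_3, A_4\} & (0,\ 6+p,\ 3+q,\ 1) & & 2 & 2 & 23 & 234 \\
B = \{B_1, B_3\} & (1,\ 3+p,\ 4+q,\ 2) & 134 & & 2 & 23 & 234 \\
C = \{C_1, C_4\} & (1,\ 0,\ 5+p+q,\ 4) & 134 & 34 & & 3 & 34 \\
D = \{D_1, D_2\} & (2,\ 1,\ 0,\ 7+p+q) & 14 & 14 & 124 & & 4 \\
U & (5,\ 2,\ 1,\ 0) & 1 & 1 & 12 & 123 &
\end{array}
\]
The right side of the table lists the colors in which the block of each row can see elements of the block of each column, according to Proposition~\ref{block}(c).

\begin{prop} \label{ringspread}
If $U$ is spread out, then so is the ring around it.
\end{prop}

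\begin{proof}
We use Proposition~\ref{unions}. Consider a union containing $k$ of the pairs, and let $\mu$ be the minimum of the bases of its blocks.

If the union contains $U$, we need $\abs \mu \le 8 - 2k$. The minimum of the base of $U$ with that of $A$, $B$, $C$, $D$ is $(0,2,1,0)$, $(1,2,1,0)$, $(1,0,1,0)$, $(2,1,0,0)$ respectively, and the inequality follows.

Otherwise we need $\abs \mu \le 12+p+q-2k$, and we may assume $k \ge 2$. If the union contains $D$ and one of $A$, $B$, then $\mu \le (1,1,0,2)$. If it contains $A$ and $C$, then $\mu \le (0,0,3+q,1)$. The remaining unions $A \cup B$, $B \cup C$, $C \cup D$ have $\abs \mu = 7+p+q$, $7+q$, $5$ respectively.
\end{proof}

The ring reacts to one particular pattern in a facet of $U$. Let $N$ be the spread out placement of size $4$ with elements $g_1, \dotsc, g_4$ at the positions
\[
u_1 = (0,0,3,0), \quad u_2 = (0,1,2,0), \quad u_3 = (0,2,0,1), \quad u_4 = (0,1,0,2).
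\]

\begin{lem} \label{ring}
Suppose an order system for the $(p,q)$-ring around $U$ is given, and let $\ms O$ be its restriction to the elements of $U$ and the colors $2,3,4$. Then there are no elements $g_1, \dotsc, g_4 \in U$ such that, in $\ms O$, each $g_i$ has position $pe_2 + qe_3 + u_i$ and every other element sees all the $g_i$ in color $4$.
\end{lem}

\begin{proof}
Suppose that such elements exist, and call their set $N$. It is a block of $\ms O$ with base $b = pe_2 + qe_3$. The pairs $A$, $B$, $C$ see $U$ only in the colors $2,3,4$. So we may apply transitivity to them using the relations of $\ms O$.

Suppose that $A$ or $B$ has count $b + w$ on $U$, where $w \ge 0$. In each color $a$ it sees at least $b(a)$ elements of $U \setminus N$. This holds by transitivity if it sees an element of $N$ in color $a$, and trivially otherwise. Hence its count on $N$ is exactly $w$. By transitivity again, it can see $g_i$ in color $a$ only if $w(a) > u_i(a)$. This gives the following.
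\begin{equation} \label{window}
\begin{array}{c|l}
w & \text{consequence} \\ \hline
(0,2,1,1) & g_3 \text{ is seen in color } 3 \\
(0,1,1,2) & g_4 \text{ is the only element of } N \text{ seen in color } 3 \\
(0,1,2,1) & g_2 \text{ is seen in color } 4, \text{ and } g_3, g_4 \text{ in color } 3 \\
(0,0,3,1) & g_1 \text{ is the only element of } N \text{ seen in color } 4 \\
(0,0,2,2) & g_1, g_2 \text{ are seen in color } 4
\end{array}
\end{equation}

From the table defining the ring, we read off these facts.
\begin{itemize}
\item $A$ has count $(0,2+p,3+q,1)$ on $D \cup U$.
\item $B$ has count $(1,1+p,4+q,2)$ on $A \cup D \cup U$. It sees one element of $A$ in color $1$ and the other in color $3$ or $4$.
\item $C$ sees exactly four elements in color $4$. It sees one element of $A$ in color $1$ and the other in color $3$ or $4$.
\item $D$ has count $(2,1,0,3)$ on $A \cup B \cup C$. It sees one element of $C$ in color $2$ and the other in color $1$ or $4$.
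\item $U$ has count $(1,2,1,0)$ on $C \cup D$. It sees one element of $D$ in color $3$ and the other in color $1$ or $2$.
\end{itemize}
By the first two facts, $A$ and $B$ each see some element of $U$ in color $3$. So both of them see in color $3$ the element of $D$ which $U$ sees in color $3$. By the last fact and the pair rule, there are two cases.

\paragraph{Case 1: $U$ sees $D_1$ in color $3$ and $D_2$ in color $1$.}
Then $A$ and $B$ see $D_1$ in color $3$, and by the pair rule they see $D_2$ in color $3$ as well. Thus $A$ has $w = (0,2,1,1)$ and sees $g_3$ in color $3$. If $B$ saw an element of $A$ in color $3$, it would see $g_3$ in color $3$ and have $w = (0,1,1,2)$, contrary to \eqref{window}. So $B$ sees an element of $A$ in color $4$, which is $A_3$ by the pair rule. Then $B$ has $w = (0,1,2,1)$ and sees $g_3$ and $g_4$ in color $3$.

Suppose $C$ sees $B_3$ in color $3$. Then it sees $B_1$, $g_3$, and $g_4$ in color $3$. It sees no element of $U \setminus N$ in color $4$, since it would then see $g_3$ in color $4$. This leaves only $g_1$, $g_2$, and one element of $A$ for color $4$, which is too few. So $C$ sees $B_3$ in color $4$, and hence also $A_3$.

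Suppose $D$ sees an element of $C$ in color $4$. Then it sees $A_3$ and $B_3$ in color $4$, and $B_1$ too by the pair rule. This is four elements of $A \cup B \cup C$, which is too many. So $D$ sees an element of $C$ in color $1$. But then $U$ sees both this element and $D_2$ in color $1$, contradicting its count on $C \cup D$.

\paragraph{Case 2: $U$ sees $D_2$ in color $3$ and $D_1$ in color $2$.}
Then $A$ and $B$ see $D_2$ in color $3$. Each of them sees some element of $D \cup U$ in color $2$, and therefore sees $D_1$ in color $2$. Thus $A$ has $w = (0,1,2,1)$ and sees $g_2$ in color $4$. If $B$ saw an element of $A$ in color $4$, it would see $g_2$ in color $4$ and have $w = (0,0,3,1)$, contrary to \eqref{window}. So $B$ sees an element of $A$ in color $3$. Then $B$ has $w = (0,0,2,2)$ and sees $g_1$ and $g_2$ in color $4$.

Suppose $C$ sees an element of $A$ in color $4$. Then it sees no element of $A$ in color $3$, and hence no element of $B$ in color $3$. So it also sees $B_1$, $B_3$, $g_1$, and $g_2$ in color $4$, which is too many. By the pair rule, $C$ therefore sees $A_4$ in color $3$ and $A_3$ in color $1$.

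Suppose $D$ sees an element of $C$ in color $1$. Then it sees $A_3$ in color $1$, and $A_4$ too by the pair rule, which is too many. So $D$ sees $C_1$ in color $4$ and $C_4$ in color $2$. Now $U$ sees $D_1$ in color $2$, hence $C_4$, and hence $C_1$ by the pair rule. This again contradicts its count on $C \cup D$.
\end{proof}

For example, the $(0,0)$-ring around $N$ itself is a spread out placement in $12\Delta^3$ with no order system.

\subsection{Imposing an inequality}

We now arrange for the forbidden pattern to appear when a given inequality fails.

\begin{lem} \label{impose}
Let $V$ be a spread out placement of size $n$. Let $a, b, t$ be distinct colors, let $c \in \bb Z_{\ge 0}^4$ satisfy $\abs c = n$ and $c(t) = 0$, and let $0 \le s \le n$. Call an element $\mu \notin V$ of an order system a \emph{marker} if it has count $c$ on $V$, and call a marker \emph{good} if
\[
\abs{\{k \in V : \mu <_{ab} k\}} \le s.
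\]
One can compute in polynomial time a spread out placement $V'$ of size $n + 14$, having $V$ as the inner placement of a block, with the following properties.
\begin{enumerate} \renewcommand{\labelenumi}{(\alph{enumi})}
\item Every order system for $V'$ has a good marker.
\item Suppose $V$ has a model with order system $\ms O$, and every marker in every extension of $\ms O$ is good. Then $V'$ has a model whose order system extends $\ms O$.
\item Only four of the positions in $V'$ depend on $s$.
\end{enumerate}
\end{lem}

\begin{proof}
After permuting colors, assume $(a,b,t) = (1,2,3)$. Insert a pair $M = \{M_1, M_2\}$ into $V$ at $c$ in direction $3$. Then insert $N$ at $(s+1, n-s, 1, 0)$ in direction $4$, and call the result $U$. Let $V'$ be the $(n+1,1)$-ring around $U$. It is spread out by Proposition~\ref{ringspread}, and only the positions of $N$ depend on $s$.

\paragraph{Proof of (a).}
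By Proposition~\ref{block}, the given system restricts to order systems for $U$, for $V \cup M$, and for $V$. The block $N$ sees exactly one element of $V \cup M$ in color $3$. This element is in $M$, because $V$ sees $M$ in color $3$. The other element of $M$ is seen in color $1$ or $2$.

Suppose it is seen in color $2$. By the pair rule it is $M_1$. For $g \in N$ and $k \in V$ we then have $g <_{23} M_1 <_{23} k$. Also, $V \cup M$ sees $N$ in color $4$. So in the restriction to the colors $2,3,4$, the elements of $N$ see $V \cup \{M_1\}$ in color $2$ and $M_2$ in color $3$. Since they never see each other in color $1$, the position of $g_i$ in this restriction is $(n+1)e_2 + e_3 + u_i$. This contradicts Lemma~\ref{ring}.

So $N$ sees $M_2$ in color $1$. It therefore sees $s$ elements of $V$ in color $1$ and the rest in color $2$. If $k \in V$ and $M_2 <_{12} k$, then $g <_{12} k$ for $g \in N$, so $k$ is one of those $s$ elements. Thus $M_2$ is a good marker.

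\paragraph{Proof of (b).}
We will use the real vectors $\gamma(k)$ in the following table.
\[
\begin{array}{c|l||c|l||c|l}
g_1 & (-10,-17,0,-13) & A_3 & (-2,5,0,-8) & C_1 & (3,-1,0,0) \\
g_2 & (-3,2,0,-12) & A_4 & (-1,6,0,3) & C_4 & (0,1,0,3) \\
g_3 & (4,7,0,5) & B_1 & (9,2,0,4) & D_1 & (0,-3,-2,-3) \\
g_4 & (3,3,0,6) & B_3 & (3,1,0,-1) & D_2 & (0,0,-1,-2)
\end{array}
\]
Subtraction shows that the vectors of each of $N$, $A$, $B$, $C$, $D$ give the correct inner placement.

\emph{Step 1: points for $U$.}
Let $(x_k)$ be the given model. Apply Proposition~\ref{region} to the colors $1,2,4$, obtaining coordinates $y_1, y_2, y_4$ with count $c$. Let $\Gamma$ be the enlarged group, which is densely ordered. For any sufficiently small $y_3$, the point $y$ is a marker, so $y <_{12} x_k$ for at most $s$ of the $k$.

Put $z_1 = y_1$. Choose $z_2 < y_2$ so that $z <_{12} x_k$ for exactly $s$ of the $k$, with no ties. Next choose $y_3 = z_3$ so small that color $3$ gives the smallest quotient of $y$ with each $x_k$, and the smallest among the colors $1,2,3$ of $z$ with each $x_k$. Finally choose $z_4$ so small that color $4$ gives the smallest quotient of $z$ with $y$ and with each $x_k$.

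Over $\Lambda = \Gamma \times \bb R \times \bb R$, put
\[
x_{M_1} = (y,\ e_1 - e_2,\ 0), \qquad x_{M_2} = (y,\ e_2 - e_1,\ 0), \qquad x_{g_i} = (z,\ 0,\ \gamma(g_i)).
\]
Any point of the form $(z, 0, \ast)$ has the following properties.
\begin{itemize}
\item It sees $s$ elements of $V$ in color $1$, the others in color $2$, $M_1$ in color $3$, and $M_2$ in color $1$.
\item Using only the colors $2,3,4$, it sees $V$ in color $2$ and $M$ in color $3$.
\item Using only the colors $3,4$, it sees $V \cup M$ in color $3$.
\end{itemize}
In particular our points have the positions $U$. Multiplying the $a$-th coordinate of all points on the right by the same element changes no quotient. So we may assume that $z$ is the identity in each coordinate. We regard all the vectors $\gamma(k)$ as points over the last factor of $\Lambda$.

\emph{Step 2: points for the ring.}
Let $\Lambda'$ be the wreath product $\bigl( \bigoplus_{i \in \bb Z} \Lambda^{(i)} \bigr) \rtimes \langle \theta \rangle$, where each $\Lambda^{(i)}$ is a copy of $\Lambda$ and $\theta \lambda^{(i)} \theta^{-1} = \lambda^{(i+1)}$. Call an element positive if its exponent of $\theta$ is positive, or if that exponent is zero and its nontrivial component of largest index is positive. This makes $\Lambda'$ an ordered group.

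Give the elements of $A \cup B$, $C$, $D$, $U$ the \emph{levels} $\ell = 1, 2, 3, 4$ respectively. Let $\xi_k = x_k^{(0)}$ for $k \in U$ and $\xi_k = \gamma(k)^{(1)}$ for $k \notin U$. Define points over $\Lambda'$ by
\[
X_{k,a} = \xi_{k,a} \theta^{-1} \ \text{ if } a \le \ell_k, \qquad X_{k,a} = \xi_{k,a} \ \text{ if } a > \ell_k.
\]
The quotients $X_{j,a} X_{k,a}^{-1}$ are compared first by their exponent of $\theta$, and so the largest is found as follows.
\begin{itemize}
\item If $\ell_j \ge \ell_k$, maximize $\xi_{j,a} \xi_{k,a}^{-1}$ over the colors with $a \le \ell_k$ or $a > \ell_j$.
\item If $\ell_j < \ell_k$, maximize $\xi_{j,a} (\theta \xi_{k,a} \theta^{-1})^{-1}$ over the colors with $\ell_j < a \le \ell_k$.
\end{itemize}
Nothing changes within $U$, and all orders on $V$ are preserved. When $j \notin U$ and $k \in U$, both factors lie in $\Lambda^{(1)}$, so we compare $\gamma(j)$ with $x_k$ in the allowed colors. When $j, k \notin U$ and $\ell_j \ge \ell_k$, we maximize $\gamma(j) - \gamma(k)$. In the remaining cases $k \notin U$ and its factor lies in a higher copy of $\Lambda$ than that of $j$, so we maximize $-\gamma(k)$.

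The result is the table below, which gives the color in which each block sees each element outside it. The columns $V$ and $M$ come from Step 1, and the others from the vectors $\gamma(k)$.
\[
\begin{array}{c|cccccccc|cccc|cc}
 & A_3 & A_4 & B_1 & B_3 & C_1 & C_4 & D_1 & D_2 & g_1 & g_2 & g_3 & g_4 & V & M \\ \hline
A & & & 2 & 2 & 2 & 2 & 2 & 3 & 2 & 4 & 3 & 2 & 2 & 3 \\
B & 4 & 1 & & & 2 & 2 & 2 & 3 & 2 & 4 & 3 & 3 & 2 & 3 \\
C & 4 & 1 & 3 & 4 & & & 3 & 3 & 4 & 4 & 3 & 3 & 3 & 3 \\
D & 4 & 1 & 4 & 4 & 2 & 1 & & & 4 & 4 & 4 & 4 & 4 & 4 \\
U & 1 & 1 & 1 & 1 & 2 & 1 & 2 & 3 & & & & & &
\end{array}
\]
Since $\abs V = n$ and $\abs M = 2$, the rows have counts
\[
(0,n+7,4,1), \quad (1,n+4,5,2), \quad (1,0,n+7,4), \quad (2,1,0,n+9), \quad (5,2,1,0).
\]
These are the bases of the $(n+1,1)$-ring. A generic perturbation gives the required model.
\end{proof}

\section{The main proof}

\begin{thm} \label{main}
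For each fixed $d \ge 4$, it is NP-complete to decide whether a spread out placement of $n$ unit simplices in $n\Delta^{d-1}$ is the set of unmixed cells of a fine mixed subdivision. It is also NP-complete to decide whether it has an order system.
\end{thm}

Both problems are in NP, since for fixed $d$ a triangulation has polynomially many maximal simplices and Proposition~\ref{criterion} can be checked in polynomial time. For hardness, we will transform an instance of an NP-complete problem into a spread out placement which has a model if the answer is yes, and has no order system if the answer is no. By Propositions~\ref{model} and \ref{addcolor}, it is enough to do this for $d = 4$. The construction has two phases. Phase I encodes the orientations of a graph, and Phase II imposes a capacity at each vertex.

\subsection{An orientation problem}

Let $G$ be a simple bipartite graph with classes $X$ and $Y$. It has positive integer weights $w_\eps$ on the edges and nonnegative integer capacities $\kappa_\alpha$ on the vertices, all written in unary. An \emph{orientation} assigns each edge to one of its ends. It is \emph{feasible} if the total weight assigned to each vertex $\alpha$, called its \emph{load}, is at most $\kappa_\alpha$. The following is a bipartite version of a standard reduction for graph balancing; compare \cite{EKS}.

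\begin{prop}
It is NP-hard to decide whether a feasible orientation exists.
\end{prop}

\begin{proof}
We reduce from satisfiability. We may assume that in each clause the literals are all positive or all negative. Indeed, we can replace each $\neg v$ by a new variable $v'$ and add the clauses $v \vee v'$ and $\neg v \vee \neg v'$.

Let $w$ be the number of clauses. For each variable $v$, take vertices $v \in X$ and $\neg v \in Y$ of capacity $w$, joined by an edge of weight $w$. For each clause with $r$ literals, take a vertex of capacity $r-1$ in the class opposite to its literals, and join it to them by edges of weight $1$. Regard a literal as false if it receives its edge of weight $w$. Then a false literal can receive no other edge, a true literal can receive all its other edges, and each clause must give at least one edge to a literal. So feasible orientations exist exactly when the formula is satisfiable.
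\end{proof}

Fix an instance with at least one edge. By adding isolated vertices, assume that each of $X$ and $Y$ is numbered $1, \dotsc, m$. We write an edge as $\eps = (\alpha, \beta)$ with $\alpha \in X$ and $\beta \in Y$. Put
\[
E = 28m, \quad W = 4E, \quad T = W \sum_\eps w_\eps, \quad L = 4T, \quad \rho = 2L \cdot (\text{number of edges}), \quad S = 10\rho.
\]
These numbers are polynomially bounded.

\subsection{Phase I}

Fix any orientation, feasible or not. For $\eps = (\alpha, \beta)$, let $\delta_\eps = 1$ if $\eps$ is assigned to $\alpha$ and $\delta_\eps = -1$ otherwise. Put
\[
h_\eps = \alpha S + \delta_\eps L, \qquad h'_\eps = \beta m S - \delta_\eps L.
\]
List the edges in decreasing order of $\beta m + \alpha$, and let $r_\eps$ be the place of $\eps$ in the list. For a sufficiently large real $\lambda$, consider the following sets of points of $\bb R^4$.
\begin{itemize}
\item $P$ consists of $\frac u2 (e_1 - e_2) + \lambda^2 e_3$ for $u = \frac12, \frac32, \dotsc, (m+1)S - \frac12$.
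\item $Q$ consists of $\frac u2 (e_1 - e_3) + \lambda^2 e_2$ for $u = \frac12, \frac32, \dotsc, (m^2+1)S - \frac12$.
\item $R$ consists of $\frac u2 (e_2 - e_3) + \lambda^2 e_1$ for $u = h'_\eps - h_\eps - \delta_\eps i$, where $\eps$ is an edge and $1 \le i \le 2L$.
\item For each edge $\eps$, the set $K_\eps$ consists of $(0, -h_\eps, -h'_\eps, -r_\eps \lambda) + \frac i\lambda (e_1 - e_2)$ for $1 \le i \le W w_\eps$.
\end{itemize}
So $\abs R = \rho$, and the sets $K_\eps$ have $T$ elements in total. We call these the \emph{edge elements}.

\begin{claim} \label{base}
After a generic perturbation, these points are a model of a placement $V_0$ which does not depend on the orientation, and in which $P$, $Q$, $R$, and each $K_\eps$ are blocks.
\end{claim}

\begin{proof}
Each of these sets lies on a line in a direction $e_a - e_b$. Its points see each other in the colors $a$ and $b$ according to their order on the line. The sets $P$, $Q$, $R$ see everything outside themselves in the colors $3$, $2$, $1$ respectively.

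It remains to consider $K_\eps$, where $\eps = (\alpha, \beta)$. It sees each later $K_{\eps'}$ in color $4$. Since $S > 4L$, it sees an earlier $K_{\eps'}$ in color $2$ if $\eps'$ has the same end in $Y$, and in color $3$ otherwise. It sees $h_\eps$ elements of $P$ in color $1$ and the rest in color $2$. It sees $h'_\eps$ elements of $Q$ in color $1$ and the rest in color $3$. It sees an element of $R$ in color $2$ if $u < h'_\eps - h_\eps$, and in color $3$ otherwise.

The values of $u$ which $\eps$ contributes to $R$ are within $4L$ of $(\beta m - \alpha) S$, and these multiples of $S > 8L$ are distinct for distinct edges. So the number of elements of $R$ seen in color $2$ is $\delta_\eps L$ plus a number independent of the orientation. This cancels the term $-\delta_\eps L$ coming from $P$. The count in color $1$ is $h_\eps + h'_\eps = \alpha S + \beta m S$. The count in color $3$ is determined by the others.
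\end{proof}

In particular $V_0$ is spread out, and the proof computes it in polynomial time. In any order system containing $V_0$, define for each element $j$
\[
\pi(j) = \abs{\{k \in P : j <_{12} k\}}, \qquad \pi'(j) = \abs{\{k \in Q : j <_{13} k\}}.
\]
In the model of an orientation, $\pi = h_\eps$ and $\pi' = h'_\eps$ on $K_\eps$. Conversely, every order system gives an orientation.

\begin{claim} \label{decode}
Consider any order system for $V_0$ and an edge $\eps = (\alpha, \beta)$. Then on $K_\eps$ we have $\pi > \alpha S - S/2$ and $\pi' > \beta m S - S/2$. Moreover, either $\pi \ge \alpha S - T$ on all of $K_\eps$, or $\pi' \ge \beta m S - T$ on all of $K_\eps$.
\end{claim}

\begin{proof}
Let $b$ be the base of $K_\eps$. In the models above, $K_\eps$ sees no element of $P$ in color $3$, so $b(3) \le \abs{V_0} - \abs P$. By Proposition~\ref{block}(c), the same is then true in every order system for $V_0$. Likewise $K_\eps$ sees no element of $Q$ in color $2$ and no element of $R$ in color $1$.

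Let $h$ and $h'$ be the numbers of elements of $P$ and $Q$ which $K_\eps$ sees in color $1$, so that $\pi \ge h$ and $\pi' \ge h'$ on $K_\eps$. The models show that $b(2) + b(4) \le \abs P - (\alpha S - L) + \rho + T$. Hence
\[
h \ge \abs P - b(2) - b(4) \ge \alpha S - L - \rho - T > \alpha S - S/2.
\]
The bound for $h'$ follows in the same way. Finally, $h + h' \ge b(1) - T = \alpha S + \beta m S - T$, which gives the last statement.
\end{proof}

\subsection{Phase II}

Starting from $V_0$, we apply Lemma~\ref{impose} once for each of the $2m$ vertices, in any order. This adds $E$ elements in all. Let $V$ be the current placement and $n$ its size.

For $\alpha \in X$, put $H = \alpha S - L/2$ and use the colors $(a,b,t) = (2,1,4)$ with
\[
c = (H,\ \abs P - H,\ n - \abs P,\ 0), \qquad s = \rho + \abs P - H + 2E + W \Bigl( \kappa_\alpha + \sum_{\eps = (\alpha', \beta),\ \alpha' > \alpha} w_\eps \Bigr).
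\]
For $\beta \in Y$, put $H = \beta m S - L/2$ and use $(a,b,t) = (3,1,4)$ with
\[
c = (H,\ n - \abs Q,\ \abs Q - H,\ 0), \qquad s = \rho + \abs Q - H + 2E + W \Bigl( \kappa_\beta + \sum_{\eps = (\alpha, \beta'),\ \beta' > \beta} w_\eps \Bigr).
\]
If $s > n$, replace it by $n$; this does not change which markers are good. Call the final placement $V^\ast$. It is spread out and has polynomial size.

We treat the vertices of $X$ below. The arguments for $Y$ are obtained by exchanging the colors $2$ and $3$, the blocks $P$ and $Q$, and the functions $\pi$ and $\pi'$.

\begin{claim} \label{marker}
Let $\mu$ be a marker for $\alpha \in X$ in an order system extending one for $V$. Then $\abs{\pi(\mu) - H} \le E$. If $\nu$ is the number of edge elements $k$ with $k <_{12} \mu$, then
\begin{equation} \label{slot}
\rho + \abs P - H + \nu - E \le \abs{\{k \in V : \mu <_{21} k\}} \le \rho + \abs P - H + \nu + 2E.
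\end{equation}
\end{claim}

\begin{proof}
If $\mu$ sees no element of $P$ in color $3$, then its count shows that it sees exactly $H$ of them in color $1$ and the rest in color $2$. Otherwise, by transitivity it sees all of $V_0 \setminus P$ in color $3$. Since $\abs{V \setminus V_0} \le E$, it then sees at least $H - E$ elements of $P$ in color $1$ and at least $\abs P - H - E$ in color $2$. Either way $\abs{\pi(\mu) - H} \le E$.

In particular $0 < \pi(\mu) < \abs P$. In the order $<_{12}$, all of $R$ precedes all of $P$, which precedes all of $Q$. So the elements of $V$ preceding $\mu$ are the $\rho$ elements of $R$, exactly $\abs P - \pi(\mu)$ elements of $P$, the $\nu$ edge elements, and at most $E$ others.
\end{proof}

We will also use that $\pi(k) > \pi(\mu)$ implies $k <_{12} \mu$, and that $\pi(k) < \pi(\mu)$ implies $\mu <_{12} k$.

\begin{claim}
If $G$ has a feasible orientation, then $V^\ast$ has a model.
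\end{claim}

\begin{proof}
Start with the model of $V_0$ given by this orientation. Let $\mu$ be a marker for $\alpha \in X$ in an extension of its order system. Suppose that the end of $\eps$ in $X$ is less than $\alpha$, or is equal to $\alpha$ but does not receive $\eps$. Then on $K_\eps$ we have $\pi \le \alpha S - L < H - E$, so $K_\eps$ does not contribute to $\nu$. Thus $\nu$ is at most $W$ times the sum of $\kappa_\alpha$ and the weights of the edges at vertices $\alpha' > \alpha$. By \eqref{slot}, $\mu$ is good. Hence Lemma~\ref{impose}(b) applies at each of the $2m$ steps.
\end{proof}

\begin{claim}
If $V^\ast$ has an order system, then $G$ has a feasible orientation.
\end{claim}

\begin{proof}
By Proposition~\ref{block}, the system restricts to an order system for each of the earlier placements. Assign $\eps = (\alpha, \beta)$ to $\alpha$ if $\pi \ge \alpha S - T$ on $K_\eps$, and to $\beta$ otherwise. In the second case $\pi' \ge \beta m S - T$ on $K_\eps$, by Claim~\ref{decode}.

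Let $\alpha \in X$, and let $\mu$ be a good marker for $\alpha$, which exists by Lemma~\ref{impose}(a). If $\eps$ is assigned to $\alpha$, then on $K_\eps$ we have $\pi \ge \alpha S - T > H + E$. If the end of $\eps$ in $X$ is greater than $\alpha$, then $\pi > \alpha S + S/2 > H + E$ by Claim~\ref{decode}. So all these blocks contribute to $\nu$. Comparing the lower bound in \eqref{slot} with $s$, we obtain
\[
W \cdot (\text{load of } \alpha) - E \le W \kappa_\alpha + 2E.
\]
Since $W = 4E$ and the load is an integer, it is at most $\kappa_\alpha$.
\end{proof}

The last two claims prove Theorem~\ref{main}. \qed

\subsection{Consequences}

If every nonrealizable placement for $d = 4$ had an obstruction which could be written down and verified in polynomial time, then Theorem~\ref{main} would give $\mathrm{NP} = \mathrm{coNP}$. The construction also rules out obstructions of bounded size, with no complexity assumption.

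\begin{cor}
For every $r$, there is a spread out placement in some $n\Delta^3$ which is not realizable, although any $r$ of its simplices are unmixed cells of a common fine mixed subdivision of $n\Delta^3$.
\end{cor}

\begin{proof}
Let $G$ be a path with $2m > r$ vertices and unit weights. Give its two ends capacity $0$ and its other vertices capacity $1$. The total capacity is less than the number of edges, so $V^\ast$ is not realizable.

If we raise the capacity of any one vertex by $1$, then assigning every edge to its end nearer that vertex is feasible, and the placement becomes realizable. By Lemma~\ref{impose}(c), this moves only four simplices, and these sets of four are disjoint for different vertices. Any $r$ simplices of $V^\ast$ avoid one of these sets.
\end{proof}

The subdivisions produced by Lemma~\ref{impose} come from nonabelian groups, and we do not claim that they are regular. Our argument therefore leaves open the complexity of the same question for regular subdivisions.

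\end{document}
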